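# The Q-Love Relation in Dynamical Chern-Simons Gravity for Arbitrary Equations of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relations among the moment of inertia $I$, the tidal Love number and the quadrupole moment $Q$ of neutron stars allow tests of gravity that are insensitive to nuclear physics. In dynamical Chern-Simons gravity, the relations involving $Q$ have been obtained numerically, at leading order in the coupling and for a few equations of state. We treat them analytically. First, we derive an integral formula for $Q$ at quadratic order in spin that holds for any barotropic equation of state, compactness and coupling. Second, we prove that the leading correction to the dimensionless quadrupole moment is negative for every star with non-increasing density and $0\le p\le\rho$, and we bound it away from zero. This sign is opposite to that of the fit in current use. Finally, we solve the weak-field problem for incompressible stars at all couplings. We show that the leading weak-field correction to the I-Love relation is stationary under changes of the density profile, while that to the Q-Love relation is not.

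## 1. Introduction

Neutron stars (NSs) probe strong gravity, but departures from General Relativity (GR) are usually degenerate with the unknown equation of state (EoS). The I-Love-Q relations [1] break this degeneracy, because they depend only weakly on the EoS. To use them as a test, one needs to know how a given theory displaces them.

Dynamical Chern-Simons (dCS) gravity [2] is a standard target for such tests. Ali-Haïmoud and Chen [3] constructed stars at linear order in spin for arbitrary coupling, and found an enhanced moment of inertia. Yagi et al. [4] reached quadratic order in spin at leading order in the coupling. Gupta et al. [5] then computed the I-Q and Q-Love relations for six EoSs. They found the dCS corrections universal to about 5%, and gave positive fits for both $\bar I_{\rm CS}$ and $\bar Q_{\rm CS}$.

Later work has built on these relations. Silva et al. [6] used the I-Love relation with multimessenger data, and Ref. [7] used the Q-Love fit to forecast gravitational-wave tests. Analytic results exist at linear order in spin for incompressible stars [3,8]. We know of none for the dCS quadrupole moment of a star, and of no calculation of it beyond leading order in the coupling.

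We here supply both, drawing on three earlier ideas. Kyutoku [9] showed that in GR one can obtain $Q$ without constructing the full second-order metric. Our formula reduces to an integrated form of his equations at zero coupling. We evaluate a perturbation of the action on known solutions, in the spirit of Reall and Santos [10]. We also adopt the explanation of universality in GR as stationarity about the incompressible limit [11].

### Executive Summary

Our first result is Eq. (17), which gives $\bar Q$ as one integral over the fields at linear order in spin and the static tidal solution of GR. It is exact in the coupling and the compactness $C$. As a check, it reproduces the known black hole coefficient $-201/1792$ [12].

Our second result fixes the direction in which the Q-Love relation moves. For every star with non-increasing density and $0\le p\le\rho$, the leading correction obeys

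$$\bar Q_{\rm CS}<-\tfrac85\,(1-2C)\,\zeta ,\tag{1}$$

where $\zeta$ is the dimensionless coupling defined below. This is a fully relativistic statement with no restriction on $C$. The dCS Q-Love curve therefore lies below the GR one, contrary to the fit of [5]. We trace the difference to one sign in that paper.

Our third result concerns weak fields. Equation (30) gives the incompressible Q-Love relation at all couplings. Equations (32) and (33) give the leading corrections to both relations, with their first-order dependence on the density profile.

Section 2 states the theory and our assumptions. Section 3 collects the equations at lower order, and Sec. 4 derives the formula for $Q$. Section 5 contains its consequences, and Sec. 6 discusses what remains open. We set $G=c=1$.

## 2. Dynamical Chern-Simons Gravity

### 2.1 Action and Observables

With a canonically normalized scalar, the action is [2]

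$$\int d^4x\sqrt{-g}\left[\frac{\mathcal R^\mu{}_\mu}{16\pi}+\frac\alpha4\,\vartheta\,\mathcal R_{\nu\mu\rho\sigma}{}^*\mathcal R^{\mu\nu\rho\sigma}-\frac12(\nabla\vartheta)^2+\mathcal L_{\rm mat}\right].\tag{2}$$

For a star of mass $M$ and radius $R$, we define, as in [5],

$$C=\frac MR,\qquad \bar\xi=\frac{16\pi\alpha^2}{M^4},\qquad \zeta=\bar\xi C^6 .$$

The star has angular velocity $\Omega$ and angular momentum $J=I\Omega$. We take $\alpha,\Omega>0$ without loss of generality. The quadrupole moment is defined by the term $2QP_2(\cos\theta)/r^3$ in $g_{tt}$. With $\lambda$ the electric-type tidal deformability, the dimensionless observables are

$$\bar I=I/M^3,\qquad \bar\lambda=\lambda/M^5,\qquad \bar Q=-QM/J^2 .$$

The Pontryagin density vanishes for static metrics. Hence $M$, $R$ and $\bar\lambda$ take their GR values at every coupling. We write $\bar I_{\rm CS}$ and $\bar Q_{\rm CS}$ for the terms of order $\alpha^2$ in $\bar I$ and $\bar Q$.

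### 2.2 Approximations and Assumptions

We work in Hartle's expansion [13] through order $\Omega^2$. The star is a rigidly rotating barotropic fluid with a regular center and a finite radius. We expand in the coupling only where we say so. If Eq. (2) is regarded as an effective theory, only the order $\alpha^2$ is physical.

The sign theorem uses one further assumption on the energy density $\rho$ and pressure $p$:

$$\rho'(r)\le0,\qquad 0\le p\le\rho .\tag{A}$$

Density jumps are allowed, and are understood as limits of steep continuous profiles.

## 3. Slowly-Rotating and Tidally-Deformed Stars

### 3.1 Background

The background metric is $-N^2dt^2+dr^2/f+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with $f=1-2m(r)/r$. We define $j=\sqrt f/N$ and

$$x=\frac{rN'}N=\frac{m+4\pi r^3p}{rf},\qquad \gamma=\frac{4\pi r^3(\rho+3p)}{3(m+4\pi r^3p)},\qquad b=\frac{4\pi r^3p}{m+4\pi r^3p}.$$

We also need

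$$s\equiv\frac{4\pi r^2(\rho+p)}f=x(3\gamma-2b),\qquad \frac1f=1+2x(1-b),\qquad D\equiv\frac mr-\frac{4\pi}3r^2\rho=xf(1-\gamma).$$

The equations of stellar structure give

$$rj'=-sj,\quad rf'=2(x-s)f,\quad rx'=x(3\gamma-1-2x+s),\quad rb'=b(3-3\gamma+s)-s .\tag{3}$$

At the center, $x\to0$ and $\gamma\to1$. Outside the star, $\gamma=b=s=0$ and $j=1$. Under (A), we have in addition

$$0\le b\le\tfrac34\gamma,\qquad \gamma\le1,\qquad r\gamma'\le\gamma(3-3\gamma+s)-s .\tag{4}$$

### 3.2 First Order in Spin

Rotation replaces $d\phi$ by $d\phi-\omega(r)dt$ and sources a scalar $\vartheta(r)\cos\theta$. Let

$$\bar\omega=\Omega-\omega,\qquad u=\frac{jr^4}{16\pi},\qquad w=\frac{4su}{r^2},\qquad q=\frac{r^2f}j,\qquad \psi=6\alpha D\vartheta .$$

At arbitrary coupling, Eqs. (27) and (36) of [3] read

$$\Pi\equiv u\bar\omega'+\psi,\qquad \Pi'=w\bar\omega,\qquad -(q\vartheta')'+\frac{2\vartheta}j=S\equiv12\alpha D\bar\omega' .\tag{5}$$

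Here $\Pi(0)=0$, $\Pi=3J/8\pi$ outside the star, and $\vartheta\to\mu/r^2$ at infinity. The constant $\mu$ is the scalar dipole charge.

Comparing with the GR solution at the same $\Omega$ gives $(\Pi\bar\omega_{\rm GR}-\Pi_{\rm GR}\bar\omega)'=\psi\bar\omega'_{\rm GR}$. At leading order in the coupling, therefore,

$$I_{\rm CS}\,\Omega^2=\frac{4\pi}3\int_0^\infty S\vartheta\,dr .\tag{6}$$

This is positive, because the scalar operator in Eq. (5) is positive.

### 3.3 Static Tide

A static quadrupolar tide multiplies $g_{tt}$, $g_{rr}$ and the angular metric by $1+2hP_2$, $1-2hP_2$ and $1+2kP_2$, respectively. Define

$$V=-(h+k),\qquad Y=\frac{2V}{fx^2},\qquad \sigma=\frac{rh}x,\qquad e=\frac\sigma r-k,\qquad Z=Y+4e .$$

The fluid perturbation is $\delta(\rho+p)=\sigma(\rho+p)'P_2$. The field equations are the homogeneous form of Hartle's $\ell=2$ equations [13,14],

$$rh'=(3\gamma-2-2x)h+xY,\qquad rV'=2xh .\tag{7}$$

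Together with Eq. (3), they imply

$$\left(\frac\sigma j\right)'=\frac Yj,\quad rY'=\frac{4\sigma}{rf}+2(1+x-3\gamma)Y,\quad re'=(1+x)Y-\frac\sigma{rf},\quad rZ'=6(1+x-\gamma)Y .\tag{8}$$

For the regular solution, $\sigma$ and $V$ start positive, and then $\sigma/j$ and $V$ increase. Thus $\sigma,Y>0$ everywhere, and we can normalize the solution by $h\to r^2$ at infinity. There $\sigma\to r^4/M$, while $V$ and $4e-Y$ are $O(r)$.

## 4. Constructing the Quadrupole Moment

### 4.1 Reciprocity between Spin and Tides

Consider an arbitrary static axisymmetric metric $g$, set in rotation by $d\phi\to d\phi-\omega\,dt$. The fluid Lagrangian is the pressure as a function of the specific enthalpy. For rigid rotation, the enthalpy is a constant times the time component of the four-velocity. The action per unit time is then $L_0[g]+L_2[g;\omega,\vartheta]+O(\Omega^4)$, where $L_0$ is that of GR and

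$$L_2=\int d^3x\sqrt{-g}\left[\frac{g_{\phi\phi}}{|g_{tt}|}\left(\frac{(\nabla\omega)^2}{32\pi}+\frac{\rho+p}2\,\bar\omega^2\right)-\frac12(\nabla\vartheta)^2\right]+L_{\rm CS}.\tag{9}$$

The term $L_{\rm CS}$ is the Pontryagin coupling at linear order in $\omega$.

Let $g_2$ be the $\ell=2$ part of the metric at order $\Omega^2$. Its field equation states that

$$L_0''(g_2,\delta g)+\delta L_2[\delta g]=0$$

for every compactly supported $\delta g$. Here $L_0''$ is the symmetric second variation of $L_0$, and $\omega$ and $\vartheta$ are held fixed. We choose $\delta g=c\,g_{\rm t}$, where $g_{\rm t}$ is the tidal solution and $c$ is a cutoff that falls from 1 to 0 at $r\sim r_0$.

Since $g_{\rm t}$ solves the homogeneous equations, $L_0''(c\,g_2,g_{\rm t})=0$. Subtracting this from $L_0''(g_2,c\,g_{\rm t})$ leaves an integral over the cutoff region only.

The sources of $g_2$ decay as $r^{-6}$ at every coupling. In the cutoff region, the two perturbations are therefore Newtonian, with potentials $U_2=-QP_2/r^3$ and $U_{\rm t}=r^2P_2$, up to terms smaller by $1/r_0$. For Newtonian perturbations, $L_0''=-\frac1{4\pi}\int\nabla U_2\cdot\nabla U_{\rm t}$. Hence

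$$L_0''(g_2,c\,g_{\rm t})\to\frac1{4\pi}\oint\left(U_{\rm t}\partial_rU_2-U_2\partial_rU_{\rm t}\right)r^2\sin\theta\,d\theta\,d\phi=Q .$$

The integral $\delta L_2[g_{\rm t}]$ converges, as its radial integrand is $O(r^{-2})$. We conclude that

$$Q=-\delta L_2[g_{\rm t}].\tag{10}$$

### 4.2 The Pontryagin Term

The Pontryagin term is conformally invariant, so we may divide the metric by the squared lapse. Let a dot denote $d/d\ell$, where $d\ell=j\,dr/f$. The spatial metric becomes $A^2d\ell^2+B^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with

$$A=1-2hP_2,\qquad B=B_0[1+(k-h)P_2],\qquad B_0=r/N .$$

The Pontryagin density is $16\,\mathcal E_{ij}\mathcal B^{ij}$ in terms of the electric and magnetic Weyl tensors [15]. At this order, $\mathcal E_{ij}$ is half the trace-free Ricci tensor of the spatial metric. The tensor $\mathcal B_{ij}$ is the symmetrized curl of the extrinsic curvature, whose only orthonormal component is $K\equiv K_{13}=B\dot\omega\sin\theta/2A$. We fix the orientation to agree with Eq. (5).

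Define $y$ by $\dot B/(AB)=\dot B_0/B_0+yP_2$, and let $\nabla_{\!\circ}^2$ be the Laplacian on the unit sphere. To first order in the tide,

$$\begin{aligned}
-3\mathcal E_{11}&=\frac{1-\nabla_{\!\circ}^2\ln(B/\sqrt A)}{B^2}+\frac1A\left(\frac{\dot B}{AB}\right)^{\!\cdot}=\frac{6D(1+2hP_2)+(B_0^2\dot y+4k)P_2}{B_0^2},\\
\mathcal B_{11}&=\frac{\partial_\theta(KB\sin\theta)}{B^2\sin\theta}=\dot\omega\cos\theta\,(1+2hP_2-3k\sin^2\theta),\\
\mathcal E_{12}&=-\frac{y\,\partial_\theta P_2}{2B_0},\qquad \mathcal B_{12}=-\frac{(KB)^{\cdot}}{2AB}=-\frac{\sin\theta}{4B_0}(B_0^2\dot\omega)^{\cdot}+O(h).
\end{aligned}\tag{11}$$

Both $\mathcal E_{22}-\mathcal E_{33}$ and $\mathcal B_{22}-\mathcal B_{33}$ are of first order, so their product drops out. Thus $\mathcal E_{ij}\mathcal B^{ij}=\frac32\mathcal E_{11}\mathcal B_{11}+2\mathcal E_{12}\mathcal B_{12}$.

The volume element is proportional to $AB^2$. The angular averages of $P_2\cos^2\theta$ and $\sin^2\theta\cos^2\theta$ both equal $2/15$. We obtain

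$$\frac{15}{4\pi}\delta L_{\rm CS}=-4\alpha\int\vartheta\left[\dot\omega\,(B_0^2\dot y+4k-6Dk)+\tfrac32y\,(B_0^2\dot\omega)^{\cdot}\right]d\ell .\tag{12}$$

Equation (7) gives $y=-2\mathcal Y/j$, with $r\mathcal Y=xfY-3D\sigma/r$. Integrating the last term of Eq. (12) by parts turns its right-hand side into

$$\int\bar\omega'\left\{-4k\psi+4\alpha\left[\left(4k+r^2j(\mathcal Y/j)'\right)\vartheta+3r^2\mathcal Y\vartheta'\right]\right\}dr .\tag{13}$$

From Eqs. (3) and (8), we find

$$r^2j\left(\frac{xfY}{rj}\right)'=-4k-3\gamma xfY,\qquad r^2j\left(\frac{D\sigma}{r^2j}\right)'=DY+\sigma\left(D'-\frac{2D}r\right).$$

Substituting these and using $2\psi\bar\omega'=S\vartheta$ yields

$$\frac{15}{4\pi}\delta L_{\rm CS}=\int\left[2S(e\vartheta-\sigma\vartheta')-2\sigma\psi'\bar\omega'+12\alpha xfY\bar\omega'(r\vartheta'-\vartheta)\right]dr .\tag{14}$$

### 4.3 The Integral Formula

Direct variation of the other terms in Eq. (9) gives

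$$\frac{15}{4\pi}\delta(L_2-L_{\rm CS})=\int\left[-4ku\bar\omega'^2-\left(4k-2h+\sigma\frac{(\rho+p)'}{\rho+p}\right)w\bar\omega^2+2Vq\vartheta'^2\right]dr .\tag{15}$$

Integrating $(\rho+p)'$ by parts changes the middle term into $Zw\bar\omega^2+2\sigma\Pi'\bar\omega'$. The last piece combines with the $\psi'$ term of Eq. (14):

$$\int2\sigma\bar\omega'(u\bar\omega')'\,dr=\frac{9J^2}{4\pi M}-\int\left(Y-\frac{4\sigma}r\right)u\bar\omega'^2dr .\tag{16}$$

Collecting terms in Eq. (10), we arrive at

$$\boxed{\begin{aligned}\bar Q=\frac35+\frac{4\pi M}{15J^2}\int_0^\infty\Big[&Zw\bar\omega^2+(4e-Y)u\bar\omega'^2+2S(e\vartheta-\sigma\vartheta')\\&+12\alpha xfY\bar\omega'(r\vartheta'-\vartheta)+2Vq\vartheta'^2\Big]dr .\end{aligned}}\tag{17}$$

No expansion in $\alpha$ or $C$ has been made. Equations (5), (7) and (17) contain no derivative of $\rho$, so they remain valid in the limit of a density jump.

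### 4.4 Small-Coupling Limit

Since $\bar Q$ does not depend on the spin, we may compare with GR at fixed $J$. The change $\delta\Pi$ then satisfies

$$\delta\Pi'=w\,\delta\bar\omega,\qquad u\,\delta\bar\omega'=\delta\Pi-\psi,\qquad \delta\Pi(0)=\delta\Pi(R)=0 .\tag{18}$$

We vary the first two terms of Eq. (17) and integrate $\delta\Pi'$ by parts. This gives

$$\bar Q_{\rm CS}=\frac{4\pi M}{15J^2}\left[\mathcal X-2\int_0^R\delta\Pi\,(Z'\bar\omega+2Y\bar\omega')\,dr\right],\tag{19}$$

where

$$\mathcal X=\int_0^\infty\left\{S\left[(Y-2e)\vartheta-2\sigma\vartheta'\right]+12\alpha xfY\bar\omega'(r\vartheta'-\vartheta)+2Vq\vartheta'^2\right\}dr .\tag{20}$$

In Eqs. (19) and (20), $\bar\omega$ is the GR solution and $\vartheta$ is taken at order $\alpha$.

Black holes provide a strong-field check of the algebra. Set $M=1$ and $w=\delta\Pi=0$, and start the integrals at $r=2$. The fields are

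$$\sigma=r^2(r-2)^2,\qquad V=2(r-1),\qquad Y=4r(r-1)(r-2),\qquad e=r^3-3r^2+4r-2,$$

together with $\vartheta=\frac58\alpha J(r^{-2}+2r^{-3}+\frac{18}5r^{-4})$ [12]. At $\alpha=0$, Eq. (17) gives the Kerr value $\frac35+\frac25=1$. Equation (20) gives

$$\mathcal X=\left(\tfrac58\alpha J\right)^2\left(-\tfrac{2781}{140}+\tfrac{369}{140}\right),$$

where the second number comes from the $V$ term. Hence $\bar Q_{\rm CS}=-\frac{201}{1792}\bar\xi$, in agreement with the metric obtained in [12] by solving the second-order equations.

## 5. Analytic Results

### 5.1 Sign of the Correction to the Q-Love Relation

We now prove that, under assumption (A),

$$\bar Q_{\rm CS}<-\frac{2\pi}5\frac{\mu^2}{J^2}\le-\frac85(1-2C)\,\zeta .\tag{21}$$

The proof removes the $\delta\Pi$ term, bounds the logarithmic derivatives of the fields, and then adds a total derivative that makes the integrand of $\mathcal X$ negative.

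**The $\delta\Pi$ term.** In GR, $\bar\omega$ and $\bar\omega'$ are positive. Since $D\ge0$, we have $S\ge0$, and the maximum principle gives $\vartheta>0$ and $\psi\ge0$.

Suppose $\delta\Pi<0$ between two of its zeros. By Eq. (18), $\delta\bar\omega$ decreases there, so $\delta\Pi'$ cannot pass from negative to positive values. This is a contradiction, and therefore $\delta\Pi\ge0$. Since $Z'>0$ by Eq. (8), Eq. (19) gives

$$\bar Q_{\rm CS}\le\frac{4\pi M}{15J^2}\,\mathcal X .\tag{22}$$

**Bounds on the fields.** Define

$$z=\frac{rY}\sigma,\qquad n=\frac{r\vartheta'}\vartheta,\qquad \Gamma=\frac{r\Pi'}\Pi,\qquad \Delta=4+4x-z,\qquad \eta=1+x-n .$$

The variable $z$ is a relativistic version of Radau's variable. Equations (5) and (8) become

$$rz'=z(3+2x-6\gamma-z+s)+\frac4f,\qquad rn'=\frac2f-n(n+1+2x-s)-\frac{jS}{f\vartheta}.$$

Both $z$ and $n$ tend to 1 at the center, and $n\to-2$ at infinity. We claim that

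$$x<4,\qquad 3\gamma+2xb\le\Delta\le3+4x,\qquad 0\le\eta\le3(1+x),\qquad \Gamma\ge\tfrac52\gamma .\tag{23}$$

We repeatedly use one comparison principle. If $v$ is bounded near the center and $rv'\ge-av$, with $a$ tending to a positive constant there, then $v\ge0$. This follows on multiplying by the integrating factor, which vanishes at $r=0$.

(i) We bound $x$ by a phase-plane argument of the type introduced by Bondi [16]. The function $H=(3-2b)\sqrt f$ starts at or above $3/2$ and obeys

$$rH'=3\sqrt f\,(1-\gamma)(x-2b).$$

It can decrease only where $x<2b$. There $1/f\le1+4b(1-b)\le2$, so $H^2\ge9/8$. This inequality therefore holds everywhere. It reads $1+2x(1-b)\le\frac89(3-2b)^2$, which gives $x<\frac{16}9(2-b)<4$.

(ii) For $v=z-1$, we have

$$rv'=6(1-\gamma)+2x+s+4(1/f-1)-(6\gamma-1-2x-s+v)v .$$

Thus $z\ge1$, which is $\Delta\le3+4x$.

(iii) For $v=\Delta-3\gamma-2xb$, Eqs. (3) and (4) give

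$$rv'\ge x\left[15\gamma-4b-8xb+4xb^2+2s(1-b)\right]-(5+6x-s-4xb-v)v .$$

Since $3\gamma\ge4b$ and $s\ge2xb$, the square bracket is at least $4b(4-x)\ge0$. A downward density jump only increases $v$. Thus $v\ge0$.

(iv) The equation for $\eta$ is

$$r\eta'=x^2+6xb+\frac{jS}{f\vartheta}-(3+4x-s-\eta)\eta ,\tag{24}$$

so $\eta\ge0$. For $v=3(1+x)-\eta$, we find

$$rv'=-4x^2-\frac{jS}{f\vartheta}+(3+2x+s-v)v .$$

The comparison principle, applied inward from infinity, gives $v\ge0$.

(v) The ratio $\varsigma=r\bar\omega'/\bar\omega$ satisfies $r\varsigma'=4s-\varsigma(3-s+\varsigma)$. For $v=\frac{12}5x-\varsigma$, this gives

$$rv'=\tfrac{12}5x\left(3\gamma+2+\tfrac25x\right)-4s-\left(3-s+\tfrac{24}5x-v\right)v .$$

The source is non-negative, because $s\le3\gamma x$ and $\gamma\le1$. Hence $\Gamma=4s/\varsigma\ge\frac53(3\gamma-2b)\ge\frac52\gamma$. This completes the proof of Eq. (23).

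**A total derivative.** Introduce the positive weights

$$\mathcal N=12\alpha xf\bar\omega'\vartheta\,\frac\sigma r,\qquad \mathcal M=\frac{f\sigma\vartheta^2}{rj}.$$

Note that $S\vartheta\sigma/r=(1-\gamma)\mathcal N$ and $e=(1+x)\sigma/r+V$. We integrate $Vq\vartheta'^2$ by parts in Eq. (20) and use Eq. (5), to obtain

$$\mathcal X=\int_0^\infty\left\{\mathcal N\left[z(n-\gamma)-2(1-\gamma)(1+x+n)\right]-2\mathcal Mx^2(z+2n)\right\}dr .\tag{25}$$

The equations above also give

$$\begin{aligned}
(r\mathcal N)'&=\mathcal N\,(z+n-5+3\gamma+\Gamma-s),\\
(r\mathcal Nz)'&=\mathcal N\,[z(n-2+2x-3\gamma+\Gamma)+4/f],\\
(r\mathcal Mx^2)'&=\mathcal Mx^2(z+2n+6\gamma-2-2x),\\
(r\mathcal M\eta^2)'&=\mathcal M\eta\,(2x^2+12xb-\eta\Delta)+2\mathcal N(1-\gamma)\eta .
\end{aligned}$$

Now consider

$$F=r\mathcal N\left(\tfrac16-\tfrac{11}{24}z\right)+r\mathcal M\left(\tfrac23x^2+\tfrac16\eta^2\right).$$

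This function is continuous, vanishes at the center, and tends to $3\mu^2/2M$ at infinity. Adding $F'$ to the integrand of Eq. (25) yields

$$\mathcal X+\frac{3\mu^2}{2M}=\int_0^\infty(\mathcal NE+\mathcal MT)\,dr ,\tag{26}$$

where

$$\begin{aligned}
E={}&z(n-\gamma)-2(1-\gamma)(1+x+n)+\tfrac13(1-\gamma)\eta+\tfrac16(z+n-5+3\gamma+\Gamma-s)\\
&-\tfrac{11}{24}\left[z(n-2+2x-3\gamma+\Gamma)+4/f\right],\\
6T={}&-56x^2(1+x)+18x^2\eta+\Delta(8x^2-\eta^2)+24\gamma x^2+12xb\eta .
\end{aligned}$$

It remains to show that $E$ and $T$ are negative.

**The sign of $E$.** Because $z\ge1$, $E$ decreases with $\Gamma$. It also decreases with $s$ and with $1/f$. Inserting $\Gamma\ge\frac52\gamma$, $s\ge\frac32x\gamma$ and $4/f\ge4+8x-6x\gamma$ gives

$$24E\le z\left(13n+26-22x-\tfrac{37}2\gamma\right)+4n-64-88x+\gamma(22+60x)-(1-\gamma)\left[40(1+x)+56n\right].\tag{27}$$

By Eq. (23), the variables lie in the region

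$$0\le\gamma\le1,\qquad 1\le z\le4+4x-3\gamma,\qquad -2-2x\le n\le1+x .$$

The right-hand side of Eq. (27) is affine in each of $n$, $z$ and $\gamma$ separately. It is convex in $\gamma$ along the edge $z=4+4x-3\gamma$. Its maximum is therefore one of eight corner values:

| $(\gamma,z)$ | $n=1+x$ | $n=-2-2x$ |
|---|---|---|
| $(0,\,1)$ | $-117-189x$ | $-72x$ |
| $(0,\,4+4x)$ | $-60x-36x^2$ | $-216x-192x^2$ |
| $(1,\,1)$ | $-\frac{35}2-33x$ | $-\frac{137}2-84x$ |
| $(1,\,1+4x)$ | $-\frac{35}2+49x-36x^2$ | $-\frac{137}2-158x-192x^2$ |

All are negative for $x>0$. The only entry with a positive coefficient has discriminant $49^2-2520<0$.

**The sign of $T$.** At fixed $x$ and $\eta$, $T$ is affine in $(\gamma,b,\Delta)$, which range over the polytope defined by Eqs. (4) and (23). On the face $\Delta=3+4x$, it increases with $\gamma$ and $b$. Only four vertices need to be checked.

- At $(0,0,0)$, the bound $\eta\le3(1+x)$ gives $6T\le-2x^2(1+x)$.
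- At $(1,0,3)$, we have $6T=-8x^2-56x^3+18x^2\eta-3\eta^2$. For $x\le2$, its maximum over $\eta$ is $x^2(27x^2-56x-8)<0$. For $x\ge2$, it increases throughout $\eta\le3(1+x)$, so $6T\le-x(2x^2-19x+54)-27<0$.
- At $(1,\frac34,3+\frac32x)$, we have $6T=-8x^2-44x^3+9x(1+2x)\eta-(3+\frac32x)\eta^2$. The discriminant in $\eta$ is $x^2(60x^2-252x-15)$, which is negative for $x<4$.
- At $(1,\frac34,3+4x)$, we have $6T=-8x^2-24x^3+9x(1+2x)\eta-(3+4x)\eta^2$. The discriminant is $-x^2(60x^2+92x+15)<0$.

Thus $\mathcal X<-3\mu^2/2M$, and Eq. (22) gives the first inequality in Eq. (21).

**The dipole charge.** Equation (24) implies $(qN\eta\vartheta)'\ge rNS$. The quantity $qN\eta\vartheta$ vanishes at the center and tends to $3\mu$ at infinity. Outside the star, $S=72\alpha MJ/r^5$ and $N\ge\sqrt{1-2C}$. Therefore

$$\mu\ge\frac{8\alpha MJ\sqrt{1-2C}}{R^3},\tag{28}$$

which gives the second inequality and completes the proof.

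Since $\bar\lambda$ is unchanged, the Q-Love curve moves downward for every EoS satisfying (A). By Eq. (6), $\bar I$ increases while $\bar Q$ decreases. Wherever the GR I-Q curve has positive slope, the two shifts add, and the dCS curve lies above it.

### 5.2 Weak-Field Relation at Arbitrary Coupling

For an incompressible star, $D=0$ in the interior. At fixed $J$, the interior $\bar\omega$ is then that of GR.

We work to leading order in $C$ at fixed $\zeta$. In this limit $\vartheta\propto r$ inside the star and the $V$ term is negligible, so only the exterior contributes to $\bar Q-\bar Q_{\rm GR}$. There

$$M\sigma=r^4+\frac{3\lambda}r,\qquad e=\frac\sigma r,\qquad Y=\sigma',\qquad \lambda=\frac{R^5}2 .$$

The first-order solution, Eqs. (42) and (50) of [3], can be written as

$$\bar\omega'=\frac{6J\,\Theta}{r^4},\qquad \frac\psi\Pi=1-\Theta,\qquad \Theta=\frac{\cosh[\kappa(1-t)]}{\cosh\kappa},$$

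with $t=R^3/r^3$ and $\kappa^2=8\zeta$. Setting $\mathcal G=1-\Theta^2$, Eq. (17) becomes

$$\bar Q-\bar Q_{\rm GR}=\frac35\int_R^\infty\left[\left(2-\frac{9\lambda}{r^5}\right)\mathcal G'-\frac{15\lambda}{r^6}\,\mathcal G\right]dr=\frac32\,\mathcal G(R)-6\int_0^1t^{2/3}\mathcal G\,dt .\tag{29}$$

The Q-Love relation at all couplings is thus

$$\bar Q-\bar Q_{\rm GR}=-\tanh^2\kappa\left[\frac{21}{10}-6\int_0^1t^{2/3}\,\frac{\sinh^2[\kappa(1-t)]}{\sinh^2\kappa}\,dt\right],\qquad \kappa^2=\frac{8\bar\xi}{(2\bar\lambda)^{6/5}} .\tag{30}$$

The ratio $\sinh[\kappa(1-t)]/\sinh\kappa$ decreases from $1-t$ to 0 as $\kappa$ grows. The square bracket therefore increases from $15/11$ to $21/10$. The shift starts as $-\frac{120}{11}\zeta$, decreases monotonically, and saturates at $-21/10$.

### 5.3 Origin of the Universality

We next ask how the leading weak-field corrections depend on the density profile. Set $R=1$ and multiply the uniform density by $1+\varepsilon$ for $r<a$. We work to first order in $\varepsilon$, and write $\delta=\varepsilon a^3(1-a^2)$.

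In the shell $a<r<1$, we have $1-\gamma=\varepsilon a^3/r^3$. The equation for $z$ linearizes to $[r^5(z-1)]'=6\varepsilon a^3r$, so $z(1)=1+3\delta$. Since $3\lambda=(4-z)/(1+z)$ at the surface,

$$\lambda=\tfrac12\left(1-\tfrac52\delta\right),\qquad I=\tfrac25M(1-\delta).$$

We measure $S$ and $\vartheta$ in units of $\alpha MJ$, and $e$ and $Y$ in units of $1/M$. Then $S=72\varepsilon a^3$ in the shell and $S=72/r^5$ outside.

The exterior scalar is $\vartheta=\mu/r^2-4/r^5$, with $\mu=\frac13\int rS\,dr=8+12\delta$. At zeroth order, the interior fields are $\vartheta=4r$ and $e=Y=\frac52$. At first order, $r^2(\vartheta-r\vartheta')=36\varepsilon a^3(r^2-a^2)$ in the shell. The symmetry of the scalar operator gives $\int S\vartheta\,dr=64(1+\frac92\delta)$.

Both $\delta\Pi$ and $Z'$ are $O(\varepsilon)$, so the last term of Eq. (19) drops out. The integrand of $\mathcal X$ reduces to

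$$S\left[(Y-4e)\vartheta+(Y-2e)(r\vartheta'-\vartheta)\right]+12\alpha x\gamma Y\bar\omega'(r\vartheta'-\vartheta).$$

The exterior contributes $72[8-2\mu+\lambda(\frac32\mu-\frac{156}{11})]$. In the shell, the two terms contribute $-1080\delta$ and $-1620\varepsilon a^3(1-a^2)^2$. Restoring units, we find

$$\bar I_{\rm CS}=\frac{64}{75}\bar\xi C^5\left(1+\tfrac52\delta\right),\qquad \bar Q_{\rm CS}=-\frac{120}{11}\bar\xi C^6\left[1+3\delta+\tfrac{99}{40}\varepsilon a^3(1-a^2)^2\right].\tag{31}$$

We now eliminate $C$ through $C^5=(1-\frac52\delta)/2\bar\lambda$, and every term in $\delta$ cancels. A general small perturbation $\rho\propto1+\varepsilon(r/R)$ is a superposition of such steps. Therefore

$$\bar I_{\rm CS}=\frac{32}{75}\frac{\bar\xi}{\bar\lambda}\left[1+O(\varepsilon^2)\right],\tag{32}$$

$$\bar Q_{\rm CS}=-\frac{120}{11}\frac{\bar\xi}{(2\bar\lambda)^{6/5}}\left[1-\frac{99}{40}\int_0^1a^3(1-a^2)^2\,\varepsilon'(a)\,da+O(\varepsilon^2)\right].\tag{33}$$

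The coefficient $32/75$ agrees with Eq. (56) of [3].

The I-Love correction is stationary about the incompressible limit, as the GR relation is [11]. The Q-Love correction is not, although its kernel, including the factor $99/40$, stays below $0.23$ and vanishes quadratically at the surface.

These formulas also account for the role of the normalization observed in [5]. Holding $\zeta$ fixed instead of $\bar\xi$ introduces a factor $1+3\delta$, which destroys the stationarity of Eq. (32). Holding $\alpha$ fixed introduces $M^{-4}$, which $\bar\lambda$ does not determine.

### 5.4 Comparison with the Published Relation

Expanding $\bar Q=-QM/J^2$ at fixed $\Omega$ gives

$$\bar Q_{\rm CS}=-\frac{MQ_{\rm CS}}{J^2}-2\bar Q\,\frac{I_{\rm CS}}I .\tag{34}$$

Section 4.2 of the arXiv version of [5] has a plus sign before the second term, and describes that term as the dominant one.

For a weak-field incompressible star, $\bar Q=25/8C$, and Eq. (31) gives $2\bar QI_{\rm CS}/I=\frac{40}3\zeta$. The first term of Eq. (34) is then $\frac{80}{33}\zeta$. In units of $2\bar QI_{\rm CS}/I$, the correct sum is $-9/11\approx-0.82$. The plus sign would give $13/11\approx1.18$.

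We can compare these numbers with the fits in Table 1 of [5]. At the representative point $(\bar\lambda,\bar I,\bar Q)=(497,\,13.1,\,5.92)$ from Table I of [6], the fits give

$$\bar I_{\rm CS}=4.0\times10^{-4}\,\bar\xi,\qquad \bar Q_{\rm CS}=4.3\times10^{-4}\,\bar\xi .$$

In the same units, the latter is $1.20$. This strongly suggests that the numerical solutions of [5] are correct and that the sign entered when they were converted to $\bar Q$.

If so, the fit is repaired by subtracting $4\bar Q\bar I_{\rm CS}/\bar I$. At this point the result is $\bar Q_{\rm CS}\approx-2.9\times10^{-4}\,\bar\xi$, or $-0.80$ in the same units. This diagnosis is an inference from the published fits. The proof of Eq. (21) does not depend on it.

## 6. Discussion

We expressed the quadrupole moment of a slowly-rotating star in dCS gravity as a single integral, valid for any barotropic EoS, compactness and coupling. We then proved that the leading correction lowers $\bar Q$ for all stars with non-increasing density and $0\le p\le\rho$. In weak fields, we found the incompressible Q-Love relation at all couplings and the first-order EoS dependence of the leading corrections.

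Analyses that use the Q-Love fit of [5], such as the forecast in [7], should be repeated with the corrected sign. The same applies to the I-Q relation. Tests based only on the I-Love relation, such as [6], are unaffected by this sign. We have not derived a new observational bound on $\alpha$.

Several questions remain open. The constant in Eq. (21) is conservative, being about seven times smaller than the weak-field incompressible value. For general stars we have established the sign only at leading order in the coupling, because at finite coupling the source $S$ need not stay positive. The stationarity of the I-Love correction has been shown only at leading order in the compactness. Finally, Eq. (10) should extend to higher multipoles and to other theories with an action principle, where it could replace the higher-order field equations by an integral.
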